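\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\str}{\mathit{stretch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Low-stretch spanning trees of bounded-bandwidth graphs\\ by shuffling layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Borradaile, Chambers, Eppstein, Maxwell, and Nayyeri: from a linear arrangement of bandwidth $b$ of a connected graph one can sample, in linear time, a spanning tree in which every edge has expected stretch $O(b^2)$. We cut the graph into layers and run Kruskal's algorithm on the layers in uniformly random order. A count of connected components and a telescoping sum then give the bound $4b^2$. The same argument recovers their $O(c^2)$ bound for graphs of cutwidth $c$. It also improves the average stretch attainable in deterministic linear time from $O(b^3)$ to $O(b^2)$.
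\end{abstract}

\section{Introduction}

Let $T$ be a spanning tree of a simple, connected, unweighted graph $G$ that has $n\ge2$ vertices and $m$ edges. The \emph{stretch} $\str_T(e)$ of an edge $e$ of $G$ is the distance in $T$ between its endpoints, and $\str(T)$ is the average of this quantity over the $m$ edges. One may ask for a single tree of small average stretch or, more ambitiously, for a random tree in which each edge has small expected stretch.

Alon et al.~\cite{AKPW} introduced these questions and showed that stretch $\Omega(\log n)$ is unavoidable in general. Their upper bound was lowered in a sequence of works, including those of Elkin et al.~\cite{EEST} and Abraham and Neiman~\cite{AN}, and a recent preprint of Hajiaghayi~\cite{Haj} reaches $O(\log n)$. The lower bound persists in series-parallel graphs~\cite{GNRS}, so bounded treewidth is not enough for constant stretch. Lee and Sidiropoulos~\cite{LS} proved that bounded pathwidth is enough if the trees are not required to be subgraphs of $G$.

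For spanning trees, Borradaile, Chambers, Eppstein, Maxwell, and Nayyeri~\cite{BCEMN} proved that bandwidth $b$ allows expected stretch $O(b^2)$ on every edge. The purpose of this paper is a simpler proof of their theorem. Given a linear arrangement of the stated width, we obtain the following.
\begin{itemize}
\item For bandwidth $b$, a random spanning tree in which every edge has expected stretch less than $4b^2$ can be sampled in linear time (Theorem~\ref{thm:main}). Sections~\ref{sec:prelim}--\ref{sec:embed} contain the whole proof, and use no outside results.
\item For cutwidth $c$, there is a spanning tree of average stretch $O(c^2)$, as was also shown in~\cite{BCEMN} (Theorem~\ref{thm:cut}).
\item For bandwidth $b$, the distribution can be replaced by one on $O(n/b)$ trees that can be listed in quadratic time (Theorem~\ref{thm:support}). Moreover, a tree of average stretch less than $2b(b+1)$ can be found in deterministic linear time (Theorem~\ref{thm:det}). The deterministic bound in~\cite{BCEMN} is $O(b^3)$.
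\end{itemize}

The only earlier proof that we know is the original one. It pads the arrangement with isolated vertices, places a randomly shifted binary hierarchy over it, and takes a minimum spanning tree for weights given by the hierarchy and the lengths of the edges in the arrangement. For a fixed edge, the shifts are sorted into equivalence classes. The main lemma \cite[Lemma~4.1]{BCEMN} then compares the trees produced by different shifts in a class, following the edges that enter and leave, to show that the tree path changes at only $O(b)$ ``critical heights.''

Our proof needs no hierarchy, tie-breaking rule, or equivalence classes, and it never compares two trees. The key observation is that a tree path which leaves a layer and later returns to it joins two of $b$ boundary vertices. As we look farther from the layer, these vertices merge into common components at no more than $b-1$ distances, which depend on the graph alone. In a random order of the layers, each of these distances adds fewer than two layers to the expected extent of the path.

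We keep two ideas from~\cite{BCEMN}: building the tree greedily, and showing that only $O(b)$ scales matter at each location. Our merge radii take over the role of their critical heights, and counting components is reminiscent of the ``long components'' in their deterministic analysis. Lemma~\ref{lem:greedy} is the classical bottleneck property of the trees of Kruskal's algorithm~\cite{Kruskal,Hu}. Bounding an event by the chance that a given element is extreme in a random permutation is familiar from the work of Calinescu, Karloff, and Rabani~\cite{CKR} and Fakcharoenphol, Rao, and Talwar~\cite{FRT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bandwidth and cutwidth}

A \emph{linear arrangement} identifies the vertices of $G$ with $1,\dots,n$. Its \emph{bandwidth} is the largest value of $|u-v|$ over the edges $uv$. Its \emph{cutwidth} is the largest number, over all $i$, of edges $uv$ with $u\le i<v$.

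\subsection{Layerings}

A \emph{layering of width $k\ge1$} is a partition of the edges of $G$ into possibly empty \emph{layers} $E_1,\dots,E_N$ with two properties.
\begin{enumerate}
\item Edges that share a vertex lie in the same layer or in consecutive layers.
\item For each $i$, the set $B_i$ of vertices incident to both $E_i$ and $E_{i+1}$ has size at most $k$.
\end{enumerate}
We put $E_i=\emptyset$ for $i\notin\{1,\dots,N\}$, and write $E[i,j]$ for the graph on all the vertices of $G$ with edge set $E_i\cup\dots\cup E_j$. By the first property, the layers met by a path or a cycle are consecutive.

An arrangement of bandwidth $b$ gives a layering of width $b$. Cut the arrangement into $N=\lceil n/b\rceil$ blocks $V_1,\dots,V_N$ of $b$ consecutive vertices each (the last may be shorter), and put an edge in $E_i$ if its left endpoint is in $V_i$. Both endpoints then lie in $V_i\cup V_{i+1}$, so the first property holds and $B_i\subseteq V_{i+1}$. We call this the \emph{block layering}.

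\subsection{The extent of an edge}

Given a layering and a spanning tree $T$, let $P$ be the path in $T$ between the endpoints of an edge $e$. The \emph{extent} $\lambda(e)$ is the number of layers met by $P\cup\{e\}$. In the block layering these layers touch at most $\lambda(e)+1$ blocks, so
\begin{equation}\label{eq:extent}
\str_T(e)<b\,(\lambda(e)+1).
\end{equation}

\section{Spanning trees from layerings}\label{sec:trees}

All our trees come from the following form of Kruskal's algorithm.

\begin{quote}
\textbf{Algorithm 1.} Given a layering and an order of its layers, start with $T=\emptyset$. For each layer in that order, add to $T$ any maximal subset of the layer that keeps $T$ acyclic.
\end{quote}

Once a layer has been processed, the endpoints of each of its edges are connected in $T$. In particular, the output is a spanning tree.

\begin{lemma}\label{lem:greedy}
If $x$ and $y$ are connected in $E[i,j]$, then the $x$-to-$y$ path in $T$ meets no layer that is processed after all of $E_i,\dots,E_j$.
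\end{lemma}
\begin{proof}
This path is already present when the last of $E_i,\dots,E_j$ has been processed.
\end{proof}

\begin{lemma}\label{lem:time}
On a layering of width $k$, Algorithm~1 can be run in $O(kN+m)$ time.
\end{lemma}
\begin{proof}
Call a maximal interval of processed layers a \emph{run}. A run $E_i,\dots,E_j$ shares with the other layers only the vertices of $B_{i-1}\cup B_j$. We store, at both ends of the run, the partition of these vertices into components of $T$. To process $E_g$, take its edges together with the stored vertices of the at most two adjacent runs, and contract each stored class. In $O(k+|E_g|)$ time a graph search finds a spanning forest of the result. Its edges are the ones to add to $T$, and its components give the partition for the merged run.
\end{proof}

\section{Embedding into random spanning trees}\label{sec:embed}

Fix a layering of width $k$ and an edge $e\in E_g$. Let $P$ be the path between the endpoints of $e$ in the tree $T$ of Algorithm~1, and let $E_{g-L},\dots,E_{g+R}$ be the layers met by $P\cup\{e\}$. Thus $\lambda(e)=L+R+1$. Reversing the numbering of the layers exchanges $L$ and $R$, so we concentrate on $R$.

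For $r=0,1,2,\dots$, the components of $E[g+1,g+r]$ partition $B_g$, and the partition only gets coarser as $r$ grows. We call $r\ge1$ a \emph{merge radius} if the partition for $r$ differs from the one for $r-1$. Since $|B_g|\le k$, there are at most $k-1$ merge radii. They do not depend on the order of the layers.

For $1\le r\le t\le N-g$, let $A(r,t)$ be the event that, among $E_g,E_{g+1},\dots,E_{g+t}$,
\begin{center}
the last layer processed is $E_g$, and the second to last is one of $E_{g+1},\dots,E_{g+r}$.
\end{center}
Let $X_r$ be the largest $t$ for which $A(r,t)$ holds, or $0$ if there is none.

\begin{lemma}\label{lem:key}
For every order of the layers, $R\le\sum_r X_r$, where $r$ ranges over the merge radii.
\end{lemma}
\begin{proof}
Assume $R\ge1$. Take an edge of $P$ in $E_{g+R}$ and extend it to a maximal subpath $Q$ of $P$ within $E[g+1,g+R]$. Each endpoint of $Q$ is incident to an edge of $P\cup\{e\}$ in a layer of index at most $g$. Hence the endpoints $x\ne y$ of $Q$ lie in $B_g$, and $Q$ meets all of $E_{g+1},\dots,E_{g+R}$. Let $r\le R$ be least such that $x$ and $y$ are connected in $E[g+1,g+r]$. Then $r$ is a merge radius.

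Now apply Lemma~\ref{lem:greedy} twice. The endpoints of $e$ are connected in $E[g,g]$, so no layer met by $P$ comes after $E_g$. The endpoints of $Q$ are connected in $E[g+1,g+r]$, so no layer met by $Q$ comes after all of $E_{g+1},\dots,E_{g+r}$. Together these give $A(r,R)$, so $R\le X_r$.
\end{proof}

\begin{lemma}\label{lem:random}
If the order of the layers is uniformly random, then $\E[\lambda(e)]\le4k-3$.
\end{lemma}
\begin{proof}
By symmetry, $\Pr[A(r,t)]=\frac1{t+1}\cdot\frac rt$. The variable $X_r$ is either $0$ or at least $r$, and for $t\ge r$ the inequality $X_r\ge t$ implies $A(r,t)$. Therefore
\[
\E[X_r]=\sum_{t\ge1}\Pr[X_r\ge t]\le r\cdot\frac1{r+1}+\sum_{t>r}\frac{r}{t(t+1)}=\frac{2r}{r+1}<2.
\]
By Lemma~\ref{lem:key}, $\E[R]\le2(k-1)$, and likewise $\E[L]\le2(k-1)$.
\end{proof}

\begin{theorem}\label{thm:main}
Given a linear arrangement of $G$ of bandwidth $b$, one can sample in $O(n+m)$ time a spanning tree $T$ such that $\E[\str_T(e)]<4b^2$ for every edge $e$.
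\end{theorem}
\begin{proof}
Run Algorithm~1 on the block layering in uniformly random order. By \eqref{eq:extent} and Lemma~\ref{lem:random}, $\E[\str_T(e)]<b(4b-2)$. Since $bN<2n$, the time bound follows from Lemma~\ref{lem:time}.
\end{proof}

Summing along a shortest path gives $d_G(u,v)\le\E[d_T(u,v)]\le4b^2\,d_G(u,v)$ for all vertices $u$ and $v$. This completes the proof of the main theorem. The remaining sections draw further consequences from the same lemmas.

\section{Graphs of bounded cutwidth}

Subdividing a graph of cutwidth $c$ and applying the bandwidth theorem gives average stretch $O(c^3)$, as noted in~\cite{BCEMN}. Working with extents saves a factor of $c$, because the subdivision vertices need not be counted.

\begin{theorem}\label{thm:cut}
Given a linear arrangement of $G$ of cutwidth $c$, one can sample in $O(cn)$ time a spanning tree $T$ with $\E[\str(T)]\le(c+1)(4c-3)$.
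\end{theorem}
\begin{proof}
Form $G'$ by subdividing each edge $uv$, $u<v$, at the positions $u+\frac12,u+\frac32,\dots,v-\frac12$. Each resulting piece spans a closed interval containing exactly one integer $i$, and we put it in layer $E_i$. This is a layering of $G'$ of width $c$ in which the original vertex $i$ is incident only to $E_i$. The number of pieces is at most $m+c(n-1)$, which is $O(cn)$ and at most $(c+1)m$.

Let $T'$ be the tree of Algorithm~1 on $G'$ in uniformly random order. Being connected, $T'$ omits at most one piece of each edge of $G$. The edges with no omitted piece form a spanning tree $T$ of $G$. If a piece $f$ of $e$ is omitted, then the cycle in $T'\cup\{f\}$ is the subdivision of the cycle in $T\cup\{e\}$. It has at most $\lambda(f)$ original vertices, so $\str_T(e)\le\lambda(f)$. If $e\in T$, the same inequality holds for any piece $f$ of $e$. Hence $m\cdot\str(T)\le\sum_f\lambda(f)$, summed over all pieces, and Lemmas~\ref{lem:random} and~\ref{lem:time} finish the proof.
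\end{proof}

\section{Deterministic constructions}

Lemma~\ref{lem:key} holds for every order, so we may trade the uniform order for one that uses fewer random bits. The order below is the shifted binary hierarchy of~\cite{BCEMN}, applied to the block layering.

Let $K\ge0$ be least with $2^K\ge N$, and let $\nu(a)$ be the exponent of $2$ in a positive integer $a$. For a \emph{shift} $s\in\{0,\dots,2^K-1\}$, process the layers $E_i$ in nondecreasing order of $\nu(i+s)$, breaking ties by index. We keep the notation of Section~\ref{sec:embed}.

\begin{lemma}\label{lem:shift}
Let $2^{j-1}\le r<2^j$. Then $X_r<2^j$, and $X_r=0$ unless $2^j$ divides $g+s$. The same holds for the corresponding variables to the left of $E_g$.
\end{lemma}
\begin{proof}
Suppose that $A(r,t)$ holds, and let $h=\nu(g+s)$. Since $\nu(g+s+2^h)>h$ and $E_g$ is last, we have $r\le t<2^h$, and so $j\le h$. It also follows that $\nu(g+s+i)=\nu(i)$ for $1\le i\le t$. If $t\ge2^j$, then $E_{g+2^j}$ would come after all of $E_{g+1},\dots,E_{g+r}$, contrary to $A(r,t)$. On the left, subtract the offsets instead of adding them.
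\end{proof}

\begin{theorem}\label{thm:support}
Given a linear arrangement of $G$ of bandwidth $b$, one can list in $O(n^2)$ time fewer than $2\lceil n/b\rceil$ spanning trees such that, in a uniformly random tree of the list, every edge has expected stretch less than $2b^2$.
\end{theorem}
\begin{proof}
List one tree for each shift. This takes $O(Nm)=O(n^2)$ time, as $m\le bn$. A merge radius satisfies $r<N\le2^K$, so $j\le K$ in Lemma~\ref{lem:shift}, and $2^j$ divides $g+s$ with probability $2^{-j}$. Thus $\E[X_r]<1$. Lemma~\ref{lem:key} gives $\E[\lambda(e)]\le2b-1$, and we conclude by~\eqref{eq:extent}.
\end{proof}

To find a good shift without trying them all, we fix its bits one at a time with a pessimistic estimator, in the manner of Raghavan~\cite{Raghavan}.

\begin{theorem}\label{thm:det}
Given a linear arrangement of $G$ of bandwidth $b$, a spanning tree $T$ with $\str(T)<2b(b+1)$ can be found deterministically in $O(n+m)$ time.
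\end{theorem}
\begin{proof}
Let $q_j(g)$ be the number of components of $E[g+1,g+2^j-1]$ that meet $B_g$, plus the number of components of $E[g-2^j+1,g-1]$ that meet $B_{g-1}$. Then $q_0(g)\le2b$, and the two sides of $E_g$ together have at most $q_{j-1}(g)-q_j(g)$ merge radii in $[2^{j-1},2^j)$. Let $S_j$ be the set of $g\in\{1,\dots,N\}$ such that $2^j$ divides $g+s$. By Lemmas~\ref{lem:key} and~\ref{lem:shift},
\begin{equation}\label{eq:sum}
\sum_e(\lambda(e)-1)\le\sum_{j=1}^K2^j\sum_{g\in S_j}|E_g|\,\bigl(q_{j-1}(g)-q_j(g)\bigr).
\end{equation}

In round $j=1,\dots,K$ we fix the $j$th lowest bit of $s$. Its two values give two candidates for $S_j$, which partition $S_{j-1}$. We take the candidate with the smaller sum of $|E_g|\,q_{j-1}(g)$. With $\Phi_j=2^j\sum_{g\in S_j}|E_g|\,q_j(g)$, this choice makes the $j$th term of \eqref{eq:sum} at most $\Phi_{j-1}-\Phi_j$. The whole sum is therefore at most $\Phi_0\le2bm$, and \eqref{eq:extent} gives $\str(T)<b(2b+2)$.

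We run Algorithm~1 alongside these choices. Round $j$ ends by processing the layers indexed by $S_{j-1}\setminus S_j$, and the at most one layer indexed by $S_K$ is processed last. When round $j$ begins, the (possibly empty) runs adjacent to $E_g$, for $g\in S_{j-1}$, are exactly the two intervals of layers that define $q_{j-1}(g)$. So $q_{j-1}(g)$ can be read in $O(b)$ time from the partitions stored in the proof of Lemma~\ref{lem:time}. As $\sum_{j=0}^K|S_j|\le\sum_{j=0}^K\lceil N/2^j\rceil=O(N)$, the choices add only $O(bN)=O(n)$ time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
I.~Abraham and O.~Neiman.
Using petal-decompositions to build a low stretch spanning tree.
In \emph{Proc.\ 44th ACM Symposium on Theory of Computing}, pages 395--406, 2012.

\bibitem{AKPW}
N.~Alon, R.~M. Karp, D.~Peleg, and D.~West.
A graph-theoretic game and its application to the $k$-server problem.
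\emph{SIAM J. Comput.}, 24(1):78--100, 1995.

\bibitem{BCEMN}
G.~Borradaile, E.~W. Chambers, D.~Eppstein, W.~Maxwell, and A.~Nayyeri.
Low-stretch spanning trees of graphs with bounded width.
In \emph{Proc.\ 17th Scandinavian Symposium and Workshops on Algorithm Theory}, LIPIcs 162, pages 15:1--15:19, 2020.
Statement numbers refer to arXiv:2004.08375.

\bibitem{CKR}
G.~Calinescu, H.~Karloff, and Y.~Rabani.
Approximation algorithms for the 0-extension problem.
\emph{SIAM J. Comput.}, 34(2):358--372, 2005.

\bibitem{EEST}
M.~Elkin, Y.~Emek, D.~A. Spielman, and S.-H. Teng.
Lower-stretch spanning trees.
\emph{SIAM J. Comput.}, 38(2):608--628, 2008.

\bibitem{FRT}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{J. Comput. Syst. Sci.}, 69(3):485--497, 2004.

\bibitem{GNRS}
A.~Gupta, I.~Newman, Y.~Rabinovich, and A.~Sinclair.
Cuts, trees and $\ell_1$-embeddings of graphs.
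\emph{Combinatorica}, 24(2):233--269, 2004.

\bibitem{Haj}
M.~Hajiaghayi.
Logarithmic embeddings into probabilistic spanning trees for distances and capacities.
arXiv:2611.05189, 2026.

\bibitem{Hu}
T.~C. Hu.
The maximum capacity route problem.
\emph{Oper. Res.}, 9(6):898--900, 1961.

\bibitem{Kruskal}
J.~B. Kruskal.
On the shortest spanning subtree of a graph and the traveling salesman problem.
\emph{Proc. Amer. Math. Soc.}, 7(1):48--50, 1956.

\bibitem{LS}
J.~R. Lee and A.~Sidiropoulos.
Pathwidth, trees, and random embeddings.
\emph{Combinatorica}, 33(3):349--374, 2013.

\bibitem{Raghavan}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: approximating packing integer programs.
\emph{J. Comput. Syst. Sci.}, 37(2):130--143, 1988.

\end{thebibliography}
\end{document}
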